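\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\area}{\mathrm{area}}
\newcommand{\Perim}{\mathrm{Perim}}

\begin{document}
\title[An isoperimetric inequality for filling pairs]{A short proof of an isoperimetric inequality for filling pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two simple closed geodesics on a closed hyperbolic surface form a filling pair if they cut the surface into discs. Sanki and Vadnere proved the lower bound conjectured by Aougab and Huang for the length of such a pair. They deduced it from an isoperimetric inequality comparing several hyperbolic polygons with one regular polygon.

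In this paper, we derive that inequality from one first derivative, the convexity of $\tan$ and the concavity of $\tanh$. The same argument covers polygons with an odd number of sides and gives the case of equality.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_g$ be a closed oriented hyperbolic surface of genus $g\geq 2$. Two simple closed geodesics $\alpha$ and $\beta$ on $M_g$ form a \emph{filling pair} if every component of $M_g\setminus(\alpha\cup\beta)$ is a disc. We write $L_{M_g}(\alpha,\beta)$ for the sum of their lengths, and $m_g$ for the perimeter of the regular right-angled hyperbolic $(8g-4)$-gon $\mathcal{P}_g$.

If there is just one complementary disc, then it is an $(8g-4)$-gon with the same area as $\mathcal{P}_g$. The classical isoperimetric inequality for polygons (Bezdek~\cite{Bez}) then gives $L_{M_g}(\alpha,\beta)\geq m_g/2$. Aougab and Huang made this observation, extended it to two discs, and conjectured the bound for every filling pair (see Conjecture~4.6 in~\cite{Aou}). Sanki and Vadnere~\cite{SV} settled the conjecture by means of an inequality for collections of polygons which need not come from a surface.

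By a polygon we mean a compact region $P$ of the hyperbolic plane bounded by a simple closed curve made of finitely many geodesic segments. Its area and perimeter are written $\area(P)$ and $\Perim(P)$. The purpose of this article is to give a short proof of the following theorem.

\begin{theorem}[Main Theorem]\label{thm:main}
For $i=1,\dots,k$, let $P_i$ be a hyperbolic $n_i$-gon, where $n_i\geq 4$. Let $\mathcal{R}$ be a regular hyperbolic $N$-gon with interior angle at least $\frac{\pi}{2}$, and assume that
\begin{enumerate}
\item $N=4(1-k)+\sum_{i=1}^k n_i$ and
\item $\area(\mathcal{R})=\sum_{i=1}^k\area(P_i)$.
\end{enumerate}
Then
\[
\sum_{i=1}^k\Perim(P_i)\geq\Perim(\mathcal{R}),
\]
with equality if and only if $k=1$ and $P_1$ is regular.
\end{theorem}

The main theorem of Sanki and Vadnere (Theorem~1.1 in~\cite{SV}) is this inequality for even $n_i$. The extension to all $n_i\geq4$, with the case of equality, is due to Gao, Wang and Wang (Theorem~3.1 in~\cite{GWW}). The Aougab--Huang conjecture follows by counting sides.

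\begin{cor}\label{cor:conj}
Every filling pair $(\alpha,\beta)$ on $M_g$ satisfies
\[
L_{M_g}(\alpha,\beta)\geq\frac{m_g}{2}.
\]
Equality holds if and only if cutting $M_g$ along $\alpha\cup\beta$ yields a single polygon isometric to $\mathcal{P}_g$.
\end{cor}

The proof in~\cite{SV} merges the polygons two at a time, in an order that keeps the intermediate polygons non-acute. The two-polygon case rests on a monotonicity theorem for differences of perimeters, a result from the companion paper~\cite{San}, a numerical study of the regular octagon, and concavity in the number of sides. The proof in~\cite{GWW} builds on this method and needs further estimates. Gaster~\cite{Gas} gave a short proof of Corollary~\ref{cor:conj}, including the case of equality, by gluing the complementary polygons along a spanning forest of the dual graph. As he points out, this does not recover the inequality for polygons that do not tile a surface.

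Our proof treats all $k$ polygons at once and keeps their numbers of sides fixed. We allow the areas to decrease and choose them so as to minimize the difference of the two sides of the inequality. At the minimum, the first derivative test compares the tangent of half the exterior angle of each polygon with the hyperbolic tangent of half its side length. Averaging these comparisons by Jensen's inequality finishes the proof. There is no induction, no second derivative of the perimeter and no numerical estimate. Apart from elementary hyperbolic geometry, the only input is the classical inequality for one polygon, which all the proofs above also use.

Several ingredients come from earlier work. The reduction to regular polygons is that of~\cite{SV}. The derivative in Lemma~\ref{lem:der} appears in another form in~\cite{SV} and~\cite{GWW}, and the angle count~\eqref{eq:angle} is a version of the one in Lemma~2.2 of~\cite{SV}. Critical points of the total perimeter are studied in~\cite{San}, for two polygons with the same number of sides and fixed total area. What appears to be new is the combination of minimizing over all smaller areas with Jensen's inequality.

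\section{Perimeters of regular polygons}

In this section, we recall the classical isoperimetric inequality, differentiate the perimeter of a regular polygon, and state the proposition on which the main theorem rests.

Let $n\geq3$. By the Gauss--Bonnet formula, the area of a hyperbolic $n$-gon lies in $(0,(n-2)\pi)$. Each number $a$ in this interval is the area of a regular $n$-gon, unique up to isometry. We denote its perimeter by $p_n(a)$, and we put $p_n(0)=0$.

\begin{theorem}[Bezdek~\cite{Bez}]\label{thm:bezdek}
Every hyperbolic $n$-gon $P$ satisfies $\Perim(P)\geq p_n(\area(P))$, with equality if and only if $P$ is regular.
\end{theorem}

For detailed proofs, see also Proposition~3.7 in~\cite{HLPX} and Theorem~1 in~\cite{DG}.

Now, consider the regular $n$-gon of area $a$, and let $\theta$ be its interior angle. Since $a=n(\pi-\theta)-2\pi$, half of its exterior angle and half of its side length are respectively
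\begin{equation}\label{eq:def}
\varphi=\frac{\pi-\theta}{2}=\frac{a+2\pi}{2n}
\qquad\text{and}\qquad
\ell=\frac{p_n(a)}{2n}.
\end{equation}
Note that $\frac{\pi}{n}<\varphi<\frac{\pi}{2}$, and that
\begin{equation}\label{eq:nonacute}
\theta\geq\frac{\pi}{2}\iff\varphi\leq\frac{\pi}{4}\iff a\leq\frac{(n-4)\pi}{2}.
\end{equation}

\begin{lemma}\label{lem:der}
The function $p_n$ is continuous on $[0,(n-2)\pi)$. On $(0,(n-2)\pi)$ it is differentiable, and
\[
p_n'(a)=\frac{\tan\varphi}{\tanh\ell}>0.
\]
\end{lemma}

\begin{proof}
The centre of the polygon, a vertex and the midpoint of an adjacent side span a right triangle. Its acute angles are $\frac{\pi}{n}$ and $\frac{\pi}{2}-\varphi$, and the leg opposite the first has length $\ell$. Hence (see Theorem~2.2.2(v) in~\cite{Bus})
\[
\cosh\ell\,\cos\varphi=\cos\frac{\pi}{n}.
\]
With $\varphi$ and $\ell$ given by~\eqref{eq:def}, this identity also holds at $a=0$. Solving it for $\ell$ gives the continuity and the differentiability. Taking logarithms and differentiating in $a$, we get
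\[
\frac{p_n'(a)}{2n}\tanh\ell-\frac{1}{2n}\tan\varphi=0.\qedhere
\]
\end{proof}

The proposition below is the main theorem for regular polygons. It also allows degenerate polygons of area zero.

\begin{prop}\label{prop:key}
Let $n_1,\dots,n_k\geq4$ be integers and let $N=4+\sum_{i=1}^k(n_i-4)$. Suppose that the numbers $A_i\in[0,(n_i-2)\pi)$ have sum $A\leq\frac{(N-4)\pi}{2}$. Then
\[
\sum_{i=1}^k p_{n_i}(A_i)\geq p_N(A).
\]
The inequality is strict if at least two of the $A_i$ are positive.
\end{prop}

We deduce the results of the introduction from Proposition~\ref{prop:key} in \S\ref{sec:main}, and prove the proposition in \S\ref{sec:key}.

\section{Proof of Main Theorem}\label{sec:main}

In this section, we assume Proposition~\ref{prop:key} and obtain Theorem~\ref{thm:main} and Corollary~\ref{cor:conj}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $A_i=\area(P_i)>0$ and $A=\area(\mathcal{R})$. By~\eqref{eq:nonacute}, we have $A\leq\frac{(N-4)\pi}{2}$. Therefore Theorem~\ref{thm:bezdek} and Proposition~\ref{prop:key} give
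\[
\sum_{i=1}^k\Perim(P_i)\geq\sum_{i=1}^k p_{n_i}(A_i)\geq p_N(A)=\Perim(\mathcal{R}).
\]
The first inequality is an equality exactly when all the $P_i$ are regular, and the second exactly when $k=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Cutting $M_g$ along $\alpha\cup\beta$ yields convex hyperbolic polygons $P_1,\dots,P_k$ of total perimeter $2L_{M_g}(\alpha,\beta)$. The sides of $P_i$ lie alternately on $\alpha$ and $\beta$, so their number $n_i$ is even, and hence at least $4$. If $\alpha$ and $\beta$ meet in $v$ points, then the graph $\alpha\cup\beta$ has $2v$ edges. Thus $\sum n_i=4v$, and Euler's formula gives $v-k=2g-2$. It follows that
\[
4(1-k)+\sum_{i=1}^k n_i=8g-4
\qquad\text{and}\qquad
\sum_{i=1}^k\area(P_i)=4\pi(g-1)=\area(\mathcal{P}_g).
\]
Now apply Theorem~\ref{thm:main} with $\mathcal{R}=\mathcal{P}_g$.
\end{proof}

\section{The inequality for regular polygons}\label{sec:key}

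In this section, we prove Proposition~\ref{prop:key}. Recall that $\tan$ is convex on $[0,\frac{\pi}{2})$, that $\tanh$ is concave on $[0,\infty)$, and that both vanish at $0$. So Jensen's inequality applies to them with nonnegative weights of sum \emph{at most} $1$: the missing weight is placed at $0$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
On the box $B=[0,A_1]\times\dots\times[0,A_k]$, consider the continuous function
\[
D(t_1,\dots,t_k)=\sum_{i=1}^k p_{n_i}(t_i)-p_N(t_1+\dots+t_k).
\]
It attains a minimum on $B$, and it vanishes at the origin. We claim that at every minimum point, $D$ vanishes and at most one coordinate is positive. The proposition follows from this claim on evaluating $D$ at $(A_1,\dots,A_k)$.

Let $(a_1,\dots,a_k)$ be a minimum point, which we may assume is not the origin. Put
\[
a=a_1+\dots+a_k,\qquad I=\{i\mid a_i>0\},\qquad r=|I|\geq1.
\]
Let $\varphi,\ell$ be the quantities~\eqref{eq:def} for the regular $N$-gon of area $a$. For $i\in I$, let $\varphi_i,\ell_i$ be those for the regular $n_i$-gon of area $a_i$. Since $a\leq A$, we have $\varphi\leq\frac{\pi}{4}$ by~\eqref{eq:nonacute}.

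For $i\in I$, the coordinate $a_i$ can be decreased without leaving $B$. Hence $\partial D/\partial t_i\leq0$ at the minimum point, that is, $p_{n_i}'(a_i)\leq p_N'(a)$. Writing $\lambda=p_N'(a)>0$, we obtain from Lemma~\ref{lem:der} that
\begin{equation}\label{eq:first}
\tan\varphi=\lambda\tanh\ell
\qquad\text{and}\qquad
\tan\varphi_i\leq\lambda\tanh\ell_i\quad\text{for } i\in I.
\end{equation}

Now, we average over $i\in I$ with the weights $w_i=n_i/M$, where $M=N+4(r-1)$. Their sum is at most $1$, because all the numbers $n_1-4,\dots,n_k-4$ are nonnegative, so that
\[
\sum_{i\in I}n_i=4r+\sum_{i\in I}(n_i-4)\leq4r+N-4=M.
\]
By~\eqref{eq:def} and $\varphi\leq\frac{\pi}{4}$, the averages of the $\varphi_i$ and of the $\ell_i$ satisfy
\begin{align}
\bar\varphi&=\sum_{i\in I}w_i\varphi_i=\frac{a+2\pi r}{2M}
=\frac{N\varphi+4(r-1)\frac{\pi}{4}}{N+4(r-1)}\geq\varphi,\label{eq:angle}\\
\bar\ell&=\sum_{i\in I}w_i\ell_i=\frac{1}{2M}\sum_{i=1}^k p_{n_i}(a_i).\label{eq:side}
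\end{align}
Also $\bar\varphi<\frac{\pi}{2}$, since each $\varphi_i<\frac{\pi}{2}$. Combining~\eqref{eq:first}, \eqref{eq:angle} and Jensen's inequality, we get
\[
\lambda\tanh\ell=\tan\varphi\leq\tan\bar\varphi
\leq\sum_{i\in I}w_i\tan\varphi_i
\leq\lambda\sum_{i\in I}w_i\tanh\ell_i
\leq\lambda\tanh\bar\ell.
\]
Therefore $\bar\ell\geq\ell$, and~\eqref{eq:side} gives
\[
0=D(0,\dots,0)\geq D(a_1,\dots,a_k)=2M\bar\ell-2N\ell\geq2(M-N)\ell=8(r-1)\ell.
\]
As $\ell>0$, this forces $r=1$ and $D(a_1,\dots,a_k)=0$, which proves the claim.
\end{proof}

\begin{remark}
The number $4$ enters only through the sum of the weights and through~\eqref{eq:angle}. For any integer $q\geq3$, the same proof with $M=N+q(r-1)$ and $\varphi\leq\frac{\pi}{q}$ gives Theorem~\ref{thm:main} for $n_i\geq q$ and $N=q(1-k)+\sum n_i$, provided that the interior angle of $\mathcal{R}$ is at least $\pi-\frac{2\pi}{q}$.
\end{remark}

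\end{document}
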